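\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\EX}{\mathsf{EX}}\newcommand{\AX}{\mathsf{AX}}
\newcommand{\EF}{\mathsf{EF}}\newcommand{\AF}{\mathsf{AF}}
\newcommand{\EG}{\mathsf{EG}}\newcommand{\AG}{\mathsf{AG}}
\newcommand{\EU}{\mathsf{EU}}\newcommand{\AU}{\mathsf{AU}}
\newcommand{\ER}{\mathsf{ER}}\newcommand{\AR}{\mathsf{AR}}
\newcommand{\NL}{\mathrm{NL}}\newcommand{\LOGCFL}{\mathrm{LOGCFL}}
\newcommand{\AC}{\mathrm{AC}^1}\newcommand{\PT}{\mathrm{P}}
\newcommand{\MC}{\textup{CTL-MC}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}\newcommand{\Up}{{\Uparrow}}
\spnewtheorem{clm}[theorem]{Claim}{\bfseries}{\itshape}

\title{The model checking fingerprints\\ of all sets of CTL operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of CTL model checking for every nonempty set of CTL operators combined with every finite set of Boolean operators. Each of these problems is complete for $\NL$, $\LOGCFL$, $\AC$, or $\PT$. In particular, the cases left open by Krebs, Meier, and Mundhenk are settled: $\EF$ with exclusive-or is $\AC$-complete, and $\ER$ with conjunction is $\LOGCFL$-complete.
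\end{abstract}

\section{Introduction}

Computation tree logic CTL \cite{CE81} describes the behaviour of a transition system by means of ten operators. Each of them joins a path quantifier, $\mathsf E$ or $\mathsf A$, to one of the temporal operators $\mathsf X$, $\mathsf F$, $\mathsf G$, $\mathsf U$, $\mathsf R$. Model checking for CTL is $\PT$-complete \cite{CES86,Sch02} and is therefore unlikely to have fast parallel algorithms. This raises the question which combinations of temporal and Boolean operators cause the hardness.

For linear time logic the analogous question was studied by Bauland et al.~\cite{Bau11}. For CTL, Beyersdorff et al.~\cite{Bey11} classified all sets of CTL operators under the assumption that both $\land$ and $\lor$ are available. Krebs, Meier, and Mundhenk \cite{KMM} allowed only one CTL operator, but let the Boolean operators vary. They call the resulting list of complexities the \emph{fingerprint} of the operator. Two problems and their duals remained open in their work. The $\{\ER,\land\}$-fragment was placed between $\LOGCFL$ and $\PT$, and the $\{\EF,\oplus\}$-fragment between $\AC$ and $\PT$. They proposed the latter as a candidate for a natural $\AC$-complete problem in the sense of Cook \cite{Cook85}, that is, one with no logarithmic bound in its definition. Few such problems are known; one is model checking for intuitionistic logic with one variable \cite{MW}. They also asked about pairs of CTL operators. We know of no later work that answers these questions.

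We close the open cases, and we remove the restriction to one operator. Figure~\ref{fig:main} gives the complexity for all $1023$ nonempty sets of CTL operators and all seven relevant Boolean clones. Some combinations are surprisingly hard: $\EX$ and $\AG$ reach $\PT$-hardness without any Boolean operator. Others are surprisingly easy: $\ER$, $\EG$, $\EF$, $\AG$, and $\land$ together stay in $\LOGCFL$, although the path quantifiers may alternate without bound. Altogether there are $18$ fingerprints.

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|l}
$B$ & $\NL$-complete & $\LOGCFL$-complete & $\AC$-complete\\\hline
$\emptyset$ & $\{\EX,\EF,\EG\}$ & $\{\ER,\EG,\EF,\AG\}$ &\\
 & $\{\AX,\AG,\AF\}$ & $\{\AU,\AF,\AG,\EF\}$ &\\
 & $\{\EF,\AG,\EG,\AF\}$ & &\\\hline
$\neg$ & $\{\EF,\AG,\EG,\AF\}$ & &\\\hline
$\land$ & $\{\AX,\AG,\AF\}$ & $\{\EX,\EF\}$ &\\
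 & $\{\EG,\AG\}$ & $\{\ER,\EG,\EF,\AG\}$ &\\\hline
$\lor$ & $\{\EX,\EF,\EG\}$ & $\{\AX,\AG\}$ &\\
 & $\{\AF,\EF\}$ & $\{\AU,\AF,\AG,\EF\}$ &\\\hline
$\land,\lor$ & & $\{\EX,\EF\}$, $\{\AX,\AG\}$ &\\\hline
$\oplus$ & & & $\{\EF,\AG\}$\\\hline
$\land,\neg$ & & &
\end{tabular}
\caption{The complexity of $\MC(T,B)$ for $T\neq\emptyset$. In the row of $B$, take the leftmost column that lists a superset of $T$. If there is none, the problem is $\PT$-complete. The rows $\land,\lor$ and $\land,\neg$ are due to \cite{Bey11}.}
\label{fig:main}
\end{figure}

Section~\ref{sec:prelim} fixes notation and collects the known results that we use. Section~\ref{sec:EF} proves $\AC$-completeness for $\EF$ with $\oplus$. Section~\ref{sec:rest} states the other new bounds and derives the classification, and Section~\ref{sec:concl} compares the fingerprints. The bounds of Section~\ref{sec:rest} are proved in the Appendix.

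\section{Preliminaries}\label{sec:prelim}

\subsection{Computation Tree Logic CTL}

A Kripke model $(W,R,\xi)$ consists of a finite set $W$ of states, a relation $R\subseteq W\times W$ in which every state has a successor, and an assignment $\xi$ of a set of atoms to each state. We write $\sem\varphi$ for the set of states that satisfy $\varphi$. Boolean operators are evaluated state by state. A state $w$ satisfies
\begin{itemize}
\item $\EX\beta$ if some successor of $w$ satisfies $\beta$,
\item $\EF\beta$ if some finite path from $w$ ends in $\sem\beta$,
\item $\EG\beta$ if some infinite path from $w$ stays in $\sem\beta$,
\item $\alpha\,\EU\,\beta$ if some finite path from $w$ ends in $\sem\beta$ and has all earlier states in $\sem\alpha$,
\item $\alpha\,\ER\,\beta$ if it satisfies $\EG\beta$ or $\beta\,\EU\,(\alpha\land\beta)$.
\end{itemize}
A finite path may consist of one state. The \emph{duals} of these operators are $\AX$, $\AG$, $\AF$, $\AR$, $\AU$, in this order. They are obtained by negating the arguments and the result. Likewise $\land$ and $\lor$ are dual.

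Let $T$ be a set of CTL operators and $B$ a finite set of Boolean operators. The problem $\MC(T,B)$ asks, given a Kripke model, a state $w$, and a formula $\varphi$ with operators from $T\cup B$, whether $w\in\sem\varphi$. We omit set braces in this notation. As in \cite{Bey11,KMM}, formulas are strings, so subformulas are not shared.

The constants $\top$ and $\bot$ can be treated as atoms that hold everywhere or nowhere. Only seven of Post's clones contain both constants \cite{Post41,Bau11}. Their standard bases, without the constants, name the rows of Figure~\ref{fig:main}. The \emph{row of $B$} is that of the clone generated by $B$ and the constants.

For a state $w$, let $\up w$ be the set of states reachable from $w$, including $w$. Let $[w]$ be the strongly connected component of $w$, and let $\Up w=\up w\setminus[w]$. A set $U\subseteq W$ is \emph{closed} if $\up w\subseteq U$ for all $w\in U$. The sets $\up w$ and $\Up w$ are closed, and so are intersections of closed sets. A closed set contains all of $[w]$ or none of it. We say that $X=Y$ \emph{on} $S$ if $X\cap S=Y\cap S$. On sets, $\oplus$ is the symmetric difference.

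\subsection{Computational Complexity}

All reductions are logspace many-one reductions. We use the classes $\NL\subseteq\LOGCFL\subseteq\AC\subseteq\PT$. A $\LOGCFL$ algorithm is a nondeterministic logspace algorithm that has an additional stack and runs in polynomial time. An $\AC$ algorithm is an alternating logspace algorithm with $O(\log n)$ alternations.

All four classes are closed under complement; see \cite{Imm88,Sze88} for $\NL$ and \cite{BCDRT89} for $\LOGCFL$. This has two consequences. First, hardness and membership are preserved if all operators of a fragment are replaced by their duals, because we can complement the assignment. Second, an algorithm for $\NL$ or $\LOGCFL$ may call a decision procedure of the same class as a \emph{subroutine}, by guessing and verifying the answer. Such calls may be nested to any constant depth. In particular, the algorithm may use new atoms whose truth is decided by a subroutine.

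\begin{theorem}[known results]\label{thm:known}
\begin{enumerate}
\item $\MC(T,B)$ is always in $\PT$ \cite{CES86}.
\item Let $T\ne\emptyset$. Then $\MC(T,\land,\lor,\neg)$ is $\PT$-complete. $\MC(T,\land,\lor)$ is $\LOGCFL$-complete if $T\subseteq\{\EX,\EF\}$ or $T\subseteq\{\AX,\AG\}$, and $\PT$-complete otherwise \cite{Bey11}.
\item $\MC(\EX,\AX)$ is $\PT$-hard \cite{Sch02,Bey11}. So are $\MC(\EU)$, $\MC(\ER,\lor)$, and $\MC(\EG,\oplus)$ \cite{KMM}.
\item $\MC(\EX,\land)$, $\MC(\EF,\land)$, and $\MC(\ER)$ are $\LOGCFL$-hard \cite{Bey11,KMM}.
\item $\MC(\EX)$, $\MC(\EF)$, $\MC(\EG)$, and $\MC(\EG,\land)$ are $\NL$-complete \cite{KMM}.
\end{enumerate}
\end{theorem}

Our reductions start from the alternating slice graphs of \cite{MW,KMM}, which we view as circuits. A \emph{slice circuit} has disjoint slices $O_0,A_1,O_1,\dots,A_n,O_n$. The gates in $O_0$ are inputs with given truth values. For $k\geq1$, a gate in $A_k$ is the conjunction of one or more children in $O_{k-1}$, and a gate in $O_k$ is the disjunction of one or more children in $A_k$. For a slice $S$, let $S^+$ be the set of its true gates. Deciding whether a given gate of $O_n$ is true is $\PT$-complete, even if every conjunction has exactly two children. With unbounded fan-in and logarithmically many slices, it is $\AC$-complete \cite{MW,KMM}.

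\section{Existential Future $\EF$ with Exclusive-Or}\label{sec:EF}

$\AC$-hardness of $\MC(\EF,\oplus)$ was shown in \cite{KMM}. We prove the matching upper bound.

\begin{theorem}\label{thm:EF}
$\MC(T,B)$ is $\AC$-complete if $\emptyset\ne T\subseteq\{\EF,\AG\}$ and $\{\oplus\}\subseteq B\subseteq\{\oplus,\neg\}$.
\end{theorem}

The algorithm balances the parse tree in the manner of Brent \cite{Brent74}. Kuhtz and Finkbeiner \cite{KF12} and Bundala and Ouaknine \cite{BO14} used the related method of tree contraction to evaluate linear time formulas on a path. Such methods need a short description of the function computed by a formula with one hole, and a fast way to compose two descriptions. Finding these is the main task. On closed sets, the basic step $h_D$ below is intuitionistic equivalence, whose algebra goes back to \cite{KW75}; we use no results from that theory.

\begin{proof}
We have $\neg\alpha\equiv\top\oplus\alpha$, and $\EF$ and $\AG$ are dual. So it suffices to consider $\MC(\EF,\oplus)$. For the lower bound see \cite{KMM}, or the shorter proof in Appendix~\ref{app:EF}.

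Fix a Kripke model. For $D,X\subseteq W$ let
\[ h_D(X)=\{w\mid X=D\text{ on }\up w\}. \]
This set is closed, and $\sem{\EF\alpha}=W\oplus h_\emptyset(\sem\alpha)$.

A \emph{test} is a triple $\tau=(Y,Z,C)$ of closed sets such that
\[ Y\subseteq Z\subseteq C\qquad\text{and}\qquad \Up w\subseteq Y\ \text{ for all }w\in Z. \]
It maps each closed set $U$ to the closed set
\[ \tau(U)=\{w\in C\mid U=Y\text{ on }Z\cap\up w\}. \]
For example, $(W,W,W)$ acts as the identity. We show that every $h_D$ acts on closed sets as a test, and that tests are closed under composition.

\begin{clm}\label{cl:base}
For $D\subseteq W$ put $Y=\{w\mid\up w\subseteq D\}$, $C=h_D(Y)$, and
\[ Z=\{w\mid \Up w\subseteq D,\text{ and either }[w]\subseteq D\text{ or }[w]\cap D=\emptyset\}. \]
Then $\tau_D=(Y,Z,C)$ is a test, and $\tau_D(U)=h_D(U)$ for all closed $U$.
\end{clm}

The sets $Y$ and $C$ are closed, and $Y=D\cap Z$. Let $w\in Z$. Then $\Up w$ is a closed subset of $D$, so $\Up w\subseteq Y\subseteq Z$. Also $[w]\subseteq Z$. Hence $Z$ is closed. It follows that $Y=D$ on $\up w$, that is, $w\in C$. Thus $\tau_D$ is a test.

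Let $w\in h_D(U)$. Then $D\cap\up w=U\cap\up w$ is a closed subset of $D$, hence of $Y$. So $U=D=Y$ on $\up w$, which gives $w\in\tau_D(U)$.

Conversely, let $w\in\tau_D(U)$. Then $Y=D$ on $\up w$, and $U=Y$ on $Z\cap\up w$. Since $Y\subseteq Z$, it remains to show $U\cap\up w\subseteq Z$. Otherwise choose $v\in(U\cap\up w)\setminus Z$ with $\up v$ minimal. By minimality,
\[ \Up v\subseteq U\cap Z\cap\up w\subseteq Y\subseteq D. \]
As $Z$ is closed, $[v]$ is disjoint from $Z$, and hence from $Y$. As $[v]\subseteq\up w$, it is also disjoint from $D$. But then $v\in Z$, a contradiction.\hfill$\lrcorner$

\medskip
The key property of a test is that it loses no information on $Z$.

\begin{clm}\label{cl:inv}
Let $\tau=(Y,Z,C)$ be a test and let $U,U'$ be closed.
\begin{enumerate}
\item $\tau(U)=U$ on $Y$, and $\tau(\tau(U))=U$ on $Z$.
\item For closed $S\subseteq Z$, we have $\tau(U)=U'$ on $S$ if and only if $U=\tau(U')$ on $S$.
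\end{enumerate}
\end{clm}

For $w\in Y$ we have $\up w\subseteq Y\subseteq Z\subseteq C$. So $w\in\tau(U)$ iff $\up w\subseteq U$ iff $w\in U$. Thus $U$, $\tau(U)$, and $\tau(\tau(U))$ agree on $Y$.

For $w\in Z\setminus Y$ we have $\up w\subseteq Z$ and $Y\cap\up w=\Up w$. Hence, for every closed $V$,
\[ w\in\tau(V)\quad\text{iff}\quad \Up w\subseteq V\text{ and }w\notin V. \]
The sets $U$ and $\tau(U)$ agree on $\Up w$. If both contain $\Up w$, then each of the two applications of $\tau$ flips the membership of $w$. If neither does, then $w\notin\tau(\tau(U))$, and $w\notin U$ because $U$ is closed. This proves (1).

If two closed sets agree on a closed set $S$, then so do their images under $\tau$. So (2) follows from (1) by applying $\tau$ to both sides.\hfill$\lrcorner$

\begin{clm}\label{cl:comp}
Let $\tau_i=(Y_i,Z_i,C_i)$ be tests for $i=1,2$. Put
\[ Z=Z_1\cap Z_2,\qquad Y=\tau_1(Y_2)\cap Z,\qquad C=\tau_2(\tau_1(Y)). \]
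Then $\tau=(Y,Z,C)$ is a test, and $\tau(U)=\tau_2(\tau_1(U))$ for all closed $U$.
\end{clm}

The three sets are closed and $Y\subseteq Z$. Let $w\in Z$. Then $\Up w\subseteq Y_1\cap Y_2$, and $Y_1\cap Y_2\subseteq Y$ by Claim~\ref{cl:inv}(1). By Claim~\ref{cl:inv}(2) we have $\tau_1(Y)=Y_2$ on $Z$, and thus on $\up w$. Since $w\in C_2$, this gives $w\in C$. So $\tau$ is a test.

Now let $w$ be any state and consider the condition
\begin{equation}\label{eq:match}
U=Y\text{ on }Z\cap\up w.
\end{equation}
If $w\in\tau_2(\tau_1(U))$, then $\tau_1(U)=Y_2$ on $Z\cap\up w$, and Claim~\ref{cl:inv}(2) yields \eqref{eq:match}.

Assume \eqref{eq:match}. For every $v\in Z_2\cap\up w$ we have $Z_1\cap\up v\subseteq Z\cap\up w$, because $Z_2$ is closed. Therefore $\tau_1(U)=\tau_1(Y)$ on $Z_2\cap\up w$. It follows that $w\in\tau_2(\tau_1(U))$ iff $w\in\tau_2(\tau_1(Y))=C$.

Together, $w\in\tau_2(\tau_1(U))$ iff $w\in C$ and \eqref{eq:match} holds.\hfill$\lrcorner$

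\paragraph{Simple functions.}
Call a function on the subsets of $W$ \emph{simple} if it has the form
\[ X\mapsto A\oplus X\qquad\text{or}\qquad X\mapsto A\oplus\tau(h_D(X)), \]
where $A,D\subseteq W$ and $\tau$ is a test. It is described by one bit and at most five subsets of $W$. The function computed by $\EF$ is simple, and so is exclusive-or with a fixed set.

Simple functions are closed under composition. If the outer function has the first form, only $A$ changes. If the inner one has the first form, use $h_D(A\oplus X)=h_{A\oplus D}(X)$. In the remaining case Claim~\ref{cl:base} gives
\[ A_2\oplus\tau_2\bigl(h_{D_2}(A_1\oplus\tau_1(h_{D_1}(X)))\bigr)
 =A_2\oplus(\tau_2\circ\tau_{A_1\oplus D_2}\circ\tau_1)(h_{D_1}(X)), \]
and we apply Claim~\ref{cl:comp} twice.

Each set in these constructions is defined from the given sets and the reachability relation by a fixed first-order formula. Hence simple functions can be composed, and applied to a set, by logspace-uniform circuits of constant depth, polynomial size, and unbounded fan-in that receive the reachability relation as an additional input.

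\paragraph{The circuit.}
Let $u$ be a node of the parse tree of the input formula $\varphi$, and let $|u|$ be the number of nodes in its subtree. We build a block $\mathrm{Val}(u)$ of \emph{weight} $|u|$ that computes the set defined by the subformula at $u$. For each $v$ in the subtree of $u$ we also build a block $\mathrm{Fun}(u,v)$ of weight $|u|-|v|$. It computes a description of the simple function that maps a set substituted at $v$ to the resulting set at $u$.

For a leaf $u$, $\mathrm{Val}(u)$ is read from the model, and $\mathrm{Fun}(u,u)$ is the identity for every $u$. Consider any other block, and let $m$ be its weight.
\begin{itemize}
\item For $\mathrm{Val}(u)$, let $x$ be the lowest node in the subtree of $u$ with $|x|>m/2$. Compute the set at $x$ from the $\mathrm{Val}$-blocks of its children, and apply $\mathrm{Fun}(u,x)$. All blocks used have weight at most $m/2$.
\item For $\mathrm{Fun}(u,v)$, let $x$ be the last node on the path from $u$ to $v$ with $|u|-|x|\le m/2$, and let $y$ be the next node. Compose $\mathrm{Fun}(y,v)$, the operation at $x$, and $\mathrm{Fun}(u,x)$. These two blocks have weight at most $m/2$. The operation at $x$ is $\EF$, or exclusive-or with $\mathrm{Val}(z)$ for the sibling $z$ of $y$. In the latter case $|z|<m$.
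\end{itemize}
Along any chain of dependencies, the weight is at least halved every two steps. We obtain a circuit of polynomial size and depth $O(\log|\varphi|)$ for $\sem\varphi$, whose wiring is computable in logarithmic space. An alternating logspace machine evaluates it from the output downwards with $O(\log|\varphi|)$ alternations. When it arrives at a bit of the reachability relation, it needs at most one more alternation.\qed
\end{proof}

\section{The Remaining Fragments}\label{sec:rest}

We begin with the second open case of \cite{KMM}. It is shown there that $\MC(\ER)$ is in $\LOGCFL$. We can add conjunction and three more CTL operators.

\begin{theorem}\label{thm:ER}
$\MC(\ER,\EG,\EF,\AG,\land)$ is in $\LOGCFL$. In particular, $\MC(\ER,\land)$ and $\MC(\AU,\lor)$ are $\LOGCFL$-complete.
\end{theorem}

Without $\AG$, a formula of this fragment holds along a whole finite path as soon as it holds at the end and certain atoms hold on the way. So each subformula has to be checked at only one state. Nested occurrences of $\AG$ reduce to questions about the terminal components of the model, where $\AG$ can be eliminated.

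\begin{theorem}\label{thm:NL}
The following problems are in $\NL$:
\begin{enumerate}
\item $\MC(\EG,\AG,\land)$,
\item $\MC(\EX,\EF,\EG,\lor)$,
\item $\MC(\EF,\AG,\EG,\AF,\neg)$.
\end{enumerate}
\end{theorem}

The next theorem shows that these upper bounds cannot be extended. With both $\land$ and $\lor$ available, its six pairs of operators were known to be $\PT$-hard \cite{Bey11}. There, Boolean operators confine each subformula to its own slice of the model. When they are missing, the model has to do this work.

\begin{theorem}\label{thm:P}
The following problems are $\PT$-complete:
\begin{enumerate}
\item $\MC(\EX,\AF)$, $\MC(\ER,\AF)$, and $\MC(\EF,\AF,\land)$,
\item $\MC(\EX,\AG)$,
\item $\MC(\EX,\ER)$ and $\MC(\EX,\EG,\land)$.
\end{enumerate}
\end{theorem}

One further pair needs a different construction. The hardness proof for $\EG$ and $\AF$ in \cite{Bey11} also uses both $\land$ and $\lor$.

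\begin{theorem}\label{thm:EGAF}
$\MC(\EG,\AF,\land)$ is $\PT$-complete.
\end{theorem}

We can now determine all fingerprints.

\begin{theorem}\label{thm:main}
For every nonempty set $T$ of CTL operators and every finite set $B$ of Boolean operators, $\MC(T,B)$ is complete for the class given by Figure~\ref{fig:main}.
\end{theorem}

\begin{proof}
We treat the seven standard bases; Appendix~\ref{app:bases} extends the result to all $B$. The rows $\land,\lor$ and $\land,\neg$ are Theorem~\ref{thm:known}(2), and the row $\lor$ is dual to the row $\land$. All upper bounds follow from Theorems~\ref{thm:known}, \ref{thm:EF}, \ref{thm:ER}, and \ref{thm:NL} and duality. Every unary CTL operator is $\NL$-hard by Theorem~\ref{thm:known}(5) and duality. For the other lower bounds put
\[ \mathcal X=\{\EX,\EF,\EG\},\quad \mathcal K=\{\EF,\AG,\EG,\AF\},\quad \mathcal R=\{\ER,\EG,\EF,\AG\}, \]
and let $\mathcal X^d,\mathcal R^d$ be the dual sets. We use Theorems~\ref{thm:known}, \ref{thm:P}, and \ref{thm:EGAF}, and the equivalence $\AF\beta\equiv\top\,\AU\,\beta$.

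\emph{Row $\emptyset$.} A set $T$ in the $\LOGCFL$ case contains $\ER$ or $\AU$, and so is $\LOGCFL$-hard. Suppose that $T$ is contained in none of $\mathcal X,\mathcal X^d,\mathcal K,\mathcal R,\mathcal R^d$. If $T$ contains $\EU$ or $\AR$, it is $\PT$-hard; assume that it does not. If $\EX\in T$, then $T\not\subseteq\mathcal X$ shows that $T$ contains one of $\AX,\AG,\AF,\AU,\ER$. Each of them is $\PT$-hard together with $\EX$. The case $\AX\in T$ is dual. Otherwise $T\not\subseteq\mathcal K$ gives $\ER\in T$, up to duality. Then $T\not\subseteq\mathcal R$ shows that $T$ contains $\AF$ or $\AU$, and again $T$ is $\PT$-hard.

\emph{Row $\neg$.} If $T\not\subseteq\mathcal K$, then with negation we can express $\EU$, or both $\EX$ and $\AX$, or both $\ER$ and $\AU$. Row $\emptyset$ gives $\PT$-hardness.

\emph{Row $\oplus$.} For $T\subseteq\{\EF,\AG\}$ use Theorem~\ref{thm:EF}. Otherwise, since negation is expressible, either row $\neg$ gives $\PT$-hardness or we can express $\EG$. In the latter case we use $\MC(\EG,\oplus)$.

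\emph{Row $\land$.} A set $T$ in the $\LOGCFL$ case contains $\EX$, $\EF$, or $\ER$, and so is $\LOGCFL$-hard. Suppose that $T$ is contained in none of $\mathcal X^d$, $\{\EX,\EF\}$, $\mathcal R$. If $\AU\in T$, use the dual of $\MC(\ER,\lor)$. Otherwise, by row $\emptyset$, only the cases $T\subseteq\mathcal X$ and $T\subseteq\mathcal K$ remain. In the first case $T$ contains $\EX$ and $\EG$. In the second it contains $\AF$ and one of $\EF,\EG$. These three pairs are $\PT$-hard with $\land$.\qed
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} leaves no combination of CTL operators and Boolean operators open. It also determines the following relation from \cite{KMM} on all nonempty sets of CTL operators.

\begin{definition}
$T$ is \emph{mc-stronger} than $S$ if $\MC(S,B)$ reduces to $\MC(T,B)$ for every $B$.
\end{definition}

A set that is $\PT$-complete in row $\emptyset$ is $\PT$-complete in all rows. Going through the subsets of the five sets in that row gives the other fingerprints. Figure~\ref{fig:prints} lists the result.

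\begin{corollary}
The nonempty sets of CTL operators have $18$ fingerprints. If $\NL\ne\LOGCFL$ and $\AC\ne\PT$, these are exactly the classes of equal mc-strength, and mc-strength is their componentwise order.
\end{corollary}

\begin{figure}[t]
\centering\small
\begin{tabular}{l|cccccc|l}
$T$ & $\emptyset$ & $\neg$ & $\land$ & $\lor$ & $\land,\lor$ & $\oplus$ & dual\\\hline
$\EG$ & N&N&N&N&P&P&\\
$\EF$ & N&N&C&N&C&A& $\AG$\\
$\EX$ & N&P&C&N&C&P& $\AX$\\
$\EF,\AG$ & N&N&C&C&P&A&\\
$\EF,\EG$ & N&N&C&N&P&P& $\AG,\AF$\\
$\EG,\AG$ & N&N&N&P&P&P& $\AF,\EF$\\
$\EF,\EG,\AG$ & N&N&C&P&P&P& $\AG,\AF,\EF$\\
$\EG,\AF$ & N&N&P&P&P&P&\\
$\EX,\EG$ & N&P&P&N&P&P& $\AX,\AF$\\
$\ER$ & C&P&C&P&P&P& $\AU$\\
$\EU$ & P&P&P&P&P&P&
\end{tabular}
\caption{Representatives of the $18$ fingerprints. N, C, A, P stand for $\NL$, $\LOGCFL$, $\AC$, $\PT$. For a set in the last column, exchange the entries under $\land$ and $\lor$. The entry for $\land,\neg$ is always P.}
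\label{fig:prints}
\end{figure}

Several of our reductions use an unbounded number of atoms. It would be interesting to know which entries of Figure~\ref{fig:main} change when this number is fixed, and what happens when fairness operators are added.

\begin{thebibliography}{99}
\bibitem{Ban15} T.~Banakh, O.~Chervak, T.~Martynyuk, M.~Pylypovych, A.~Ravsky, M.~Simkiv. Kuratowski monoids of $n$-topological spaces. arXiv:1508.07703.
\bibitem{Bau11} M.~Bauland, M.~Mundhenk, T.~Schneider, H.~Schnoor, I.~Schnoor, H.~Vollmer. The tractability of model checking for LTL: the good, the bad, and the ugly fragments. \emph{ACM Trans. Comput. Log.} 12(2), 2011.
\bibitem{Bey11} O.~Beyersdorff, A.~Meier, M.~Mundhenk, T.~Schneider, M.~Thomas, H.~Vollmer. Model checking CTL is almost always inherently sequential. \emph{Log. Methods Comput. Sci.} 7(2:12), 2011.
\bibitem{BCDRT89} A.~Borodin, S.~Cook, P.~Dymond, W.~Ruzzo, M.~Tompa. Two applications of inductive counting for complementation problems. \emph{SIAM J. Comput.} 18, 1989.
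\bibitem{Brent74} R.~Brent. The parallel evaluation of general arithmetic expressions. \emph{J. ACM} 21, 1974.
\bibitem{BO14} D.~Bundala, J.~Ouaknine. On the complexity of temporal-logic path checking. ICALP 2014. arXiv:1312.7603.
\bibitem{CE81} E.~Clarke, E.~A.~Emerson. Design and synthesis of synchronization skeletons using branching time temporal logic. \emph{Logic of Programs}, LNCS 131, 1981.
\bibitem{CES86} E.~Clarke, E.~A.~Emerson, A.~P.~Sistla. Automatic verification of finite-state concurrent systems using temporal logic specifications. \emph{ACM TOPLAS} 8, 1986.
\bibitem{Cook85} S.~Cook. A taxonomy of problems with fast parallel algorithms. \emph{Inform. and Control} 64, 1985.
\bibitem{Imm88} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM J. Comput.} 17, 1988.
\bibitem{KW75} J.~Kabzi\'nski, A.~Wro\'nski. On equivalential algebras. \emph{Int. Symp. on Multiple-Valued Logic}, 419--428, 1975.
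\bibitem{KMM} A.~Krebs, A.~Meier, M.~Mundhenk. The model checking fingerprints of CTL operators. arXiv:1504.04708, 2015. (All references are to this version. We have not seen the journal version, \emph{Acta Inform.} 56, 2019.)
\bibitem{KF12} L.~Kuhtz, B.~Finkbeiner. Efficient parallel path checking for linear-time temporal logic with past and bounds. \emph{Log. Methods Comput. Sci.} 8(4), 2012.
\bibitem{Lew79} H.~Lewis. Satisfiability problems for propositional calculi. \emph{Math. Systems Theory} 13, 1979.
\bibitem{MW} M.~Mundhenk, F.~Wei\ss. The model checking problem for intuitionistic propositional logic with one variable is $\AC$-complete. arXiv:1012.3828.
\bibitem{Post41} E.~Post. \emph{The two-valued iterative systems of mathematical logic}. Princeton, 1941.
\bibitem{Sch02} Ph.~Schnoebelen. The complexity of temporal logic model checking. \emph{Advances in Modal Logic} 4, 2002.
\bibitem{Schn10} H.~Schnoor. The complexity of model checking for Boolean formulas. \emph{Int. J. Found. Comput. Sci.} 21, 2010.
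\bibitem{Sze88} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Inform.} 26, 1988.
\end{thebibliography}

\section{Appendix}

\subsection{$\ER$, $\EG$, $\EF$, and $\AG$ with Conjunction}\label{app:ER}

\textbf{Proof of Theorem~\ref{thm:ER}.}
For a formula $\varphi$ of this fragment, define a set $L(\varphi)$ of subformulas. If $\varphi$ is an atom or begins with $\EF$, then $L(\varphi)=\{\varphi\}$. Further,
\[ L(\alpha\land\beta)=L(\alpha)\cup L(\beta),\qquad L(\alpha\,\ER\,\beta)=L(\EG\beta)=L(\AG\beta)=L(\beta). \]
The \emph{core} $c(\varphi)$ is the conjunction of those members of $L(\varphi)$ that are atoms, or $\top$ if there are none. Both $L(\varphi)$ and $c(\varphi)$ are computable in logarithmic space. The core generalises the last entry of the atomic right form that is used in \cite{KMM} for $\ER$ alone.

\paragraph{Formulas without $\AG$.}
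We regard $\EG\beta$ as $\bot\,\ER\,\beta$.

\begin{clm}\label{cl:core}
Let $\varphi$ be free of $\AG$. Then $\sem\varphi\subseteq\sem{c(\varphi)}$. If $w$ satisfies $c(\varphi)$ and some successor $v$ of $w$ satisfies $\varphi$, then $w$ satisfies $\varphi$.
\end{clm}

We use induction on $\varphi$. Atoms, conjunctions, and $\EF$-formulas are immediate. Let $\varphi=\alpha\,\ER\,\beta$. Since $\varphi$ implies $\beta$, it implies $c(\beta)=c(\varphi)$. For the second statement, $v$ satisfies $\beta$, so $w$ satisfies $\beta$ by induction. Prefixing $w$ to a witnessing path for $\varphi$ at $v$ gives one at $w$.\hfill$\lrcorner$

\begin{clm}\label{cl:release}
Let $\beta$ be free of $\AG$. A state $w$ satisfies $\alpha\,\ER\,\beta$ iff some finite path inside $\sem{c(\beta)}$ leads from $w$ to a state $v\in\sem\beta$ that satisfies $\alpha$ or lies on a cycle inside $\sem{c(\beta)}$.
\end{clm}

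As the model is finite, this statement with $\beta$ in place of $c(\beta)$ is the semantics of $\ER$. The first part of Claim~\ref{cl:core} gives the direction from left to right. For the converse, apply the second part backwards from $v$, along the path and around the cycle. It shows that all their states satisfy $\beta$.\hfill$\lrcorner$

\medskip
The algorithm keeps a stack of pairs $(\psi,w)$ that remain to be verified, and accepts when the stack is empty. An atom is looked up. For $\alpha\land\beta$ it pushes $(\alpha,w)$ and $(\beta,w)$. For $\EF\beta$ it guesses a path to some $v$ and pushes $(\beta,v)$. For $\alpha\,\ER\,\beta$ it guesses a path inside $\sem{c(\beta)}$ to some $v$ and pushes $(\beta,v)$. It then either pushes $(\alpha,v)$ or guesses a cycle through $v$ inside $\sem{c(\beta)}$. Paths and cycles have at most $|W|$ edges and are guessed state by state. Every node of the parse tree is pushed at most once, so the running time is polynomial. Hence $\MC(\ER,\EG,\EF,\land)\in\LOGCFL$.

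\paragraph{Formulas with $\AG$.}
If $\psi$ is one of $\alpha\,\ER\,\beta$, $\EG\beta$, $\AG\beta$, then $\sem{\AG\beta}\subseteq\sem\psi\subseteq\sem\beta$. Since $\AG$ is monotone and idempotent, $\AG\psi\equiv\AG\beta$. Also, $\AG$ distributes over $\land$. By induction,
\begin{equation}\label{eq:AG}
\AG\varphi\equiv\bigwedge_{\lambda\in L(\varphi)}\AG\lambda .
\end{equation}

Call a state $v$ \emph{terminal} if $\up v=[v]$. This property is decidable in $\NL$. The terminal states form a closed set, and every state reaches one of them. Therefore $w$ satisfies $\AG\,\EF\gamma$ iff all terminal states in $\up w$ satisfy $\EF\gamma$. At a terminal state, $\AG\,\EF\gamma$ and $\EF\gamma$ have the same truth value.

For each atom $p$ introduce an atom $p'$ that holds exactly on $\sem{\AG p}$. It is decided by an $\NL$ subroutine. We define two translations into formulas without $\AG$. The translation $\varphi^0$ fixes atoms and commutes with all operators except $\AG$, for which $(\AG\beta)^0=\beta^1$. The translation $\varphi^1$ is given by
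\begin{gather*}
p^1=p',\qquad(\alpha\land\beta)^1=\alpha^1\land\beta^1,\qquad(\EF\gamma)^1=\EF(\gamma^0),\\
(\alpha\,\ER\,\beta)^1=(\EG\beta)^1=(\AG\beta)^1=\beta^1 .
\end{gather*}
A simultaneous induction with the equivalences above shows that, on the closed set of terminal states, $\varphi^0$ agrees with $\varphi$ and $\varphi^1$ agrees with $\AG\varphi$. The translations only delete symbols and rename atoms. What happens to a symbol is found by walking down to it from the root, so they are computable in logarithmic space.

By \eqref{eq:AG}, an arbitrary state $w$ satisfies $\AG\varphi$ iff
\begin{itemize}
\item $w$ satisfies $p'$ for every atom $p\in L(\varphi)$, and
\item $v$ satisfies $\EF(\gamma^0)$ for every $\EF\gamma\in L(\varphi)$ and every terminal $v\in\up w$.
\end{itemize}
These are polynomially many instances without $\AG$, which we verify one after another. So the truth of $\AG$-formulas is decidable in $\LOGCFL$. Finally, we regard the outermost $\AG$-subformulas of the input as atoms decided by this subroutine, and run the algorithm for formulas without $\AG$. The nesting depth of subroutines is constant.

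Hardness of $\MC(\ER,\land)$ and of its dual follows from Theorem~\ref{thm:known}(4).\qed

\subsection{The Fragments in $\NL$}

\textbf{Proof of Theorem~\ref{thm:NL}(1).}
Without $\EF$, the set $L(\varphi)$ contains only atoms. So \eqref{eq:AG} gives $\AG\varphi\equiv\AG\,c(\varphi)$, which is decidable in $\NL$. Regard the outermost $\AG$-subformulas as atoms and use the $\NL$ algorithm for $\MC(\EG,\land)$.\qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:NL}(2).}
Define translations $\varphi^\circ$ and $\varphi^\bullet$ that commute with $\lor$, $\EX$, and $\EF$ and satisfy
\[ p^\circ=p,\qquad p^\bullet=\bot,\qquad(\EG\beta)^\circ=\bot,\qquad(\EG\beta)^\bullet=\EG\beta. \]
Since $\EX$ and $\EF$ distribute over $\lor$, we have $\varphi\equiv\varphi^\circ\lor\varphi^\bullet$.

Call a set \emph{viable} if each of its states has a successor in the set. The sets $\emptyset$ and $\sem{\EG\beta}$ are viable, and viability is preserved by union, $\EX$, and $\EF$. So $\sem{\varphi^\bullet}$ is viable. It follows that
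\begin{equation}\label{eq:EG}
\EG\beta\ \equiv\ \EG(\beta^\circ)\ \lor\ (\beta^\circ\,\EU\,\beta^\bullet).
\end{equation}
Indeed, an infinite path inside $\sem\beta$ stays in $\sem{\beta^\circ}$ until it first meets $\sem{\beta^\bullet}$, if it ever does. Conversely, a path that has reached $\sem{\beta^\bullet}$ can be continued inside that set forever.

A formula $\beta^\circ$ contains no $\EG$. It is verified in $\NL$ by walking down its parse tree and guessing a disjunct, a successor, or a reachable state at each step. We use this as a subroutine.

To verify $\varphi$, guess whether to verify $\varphi^\circ$ or $\varphi^\bullet$. For $\varphi^\bullet$ perform the same walk on $\varphi$, and reject at an atom. At a subformula $\EG\beta$, guess a disjunct of \eqref{eq:EG}. For the first, guess a path of $|W|+1$ states inside $\sem{\beta^\circ}$ and accept. For the second, guess a path of at most $|W|$ states in which all but the last satisfy $\beta^\circ$, and continue with $\beta^\bullet$ at the last state. The walk never has to return to an earlier subformula, so logarithmic space suffices.\qed

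\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:NL}(3).}
After moving negations inwards, the formula is a word over $\AG,\EG,\AF,\EF$ followed by a literal. As maps on sets, the four operators are monotone and idempotent, and pointwise
\[ \AG\le\EG\le\mathrm{id}\le\AF\le\EF. \]
Banakh et al.~\cite{Ban15} showed that such a chain generates a finite monoid, extending Kuratowski's closure-complement theorem. We include the argument for our case.

Call $\AG,\EG$ \emph{shrinking} and $\AF,\EF$ \emph{growing}. Give $\AG,\EF$ rank $2$ and $\EG,\AF$ rank $1$. Two adjacent letters of the same kind can be replaced by the one of larger or equal rank. For instance, $\AG=\AG\,\AG\le\EG\,\AG\le\AG$.

Next, let $abcd$ be a factor of alternating kinds, where the rank of $a$ is at least that of $c$ and the rank of $d$ is at least that of $b$. Then $abd=ad=acd$. One of $abd$ and $acd$ is a lower bound for $abcd$, and the other is an upper bound. So $abcd$ can be replaced by $ad$.

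Consider a word with ranks $r_1,\dots,r_\ell$ to which neither rule applies, and put $d_i=r_{i+2}-r_i$. Then $d_i\le0$ implies $d_{i+1}<0$. So the sequence $d_1,\dots,d_{\ell-2}$ consists of positive terms, then at most one zero, then negative terms. As there are only two ranks, no three consecutive terms are all positive or all negative. Hence $\ell-2\le5$.

The rules do not depend on the model. By reducing the word while reading it, we obtain an equivalent formula with at most seven CTL operators. Each of them is a reachability question or the complement of one. So at most seven nested $\NL$ subroutines evaluate the formula.\qed

\subsection{The $\PT$-hard Pairs}

We reduce from the evaluation of slice circuits in which every conjunction $v$ has two children $l(v)$ and $r(v)$. In each case $\varphi_0$ is an atom $t$, and $\varphi_k$ is built around a single occurrence of $\varphi_{k-1}$. We show that $\varphi_n$ holds at exactly the true gates of $O_n$. All models and formulas are computable in logarithmic space.

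\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:P}(1).}
The states are the gates and one new state $e$. Each gate has edges to its children. In addition, $e$ and all gates of $O_0,\dots,O_n$ have an edge to $e$. The atom $t$ holds on $O_0^+$. A state is \emph{above} $O_k$ if it lies in $A_j$ or $O_j$ for some $j>k$. We maintain the invariant
\begin{equation}\tag{$I_k$}
\sem{\varphi_k}\cap O_k=O_k^+,\text{ and $\varphi_k$ fails at $e$ and above }O_k.
\end{equation}
Clearly $(I_0)$ holds. Assume $(I_{k-1})$ and put $\psi=\AF\varphi_{k-1}$. Because of the edges to $e$, the formulas $\psi$ and $\varphi_{k-1}$ agree on $e$ and on every $O_j$. At a gate in $A_j$ with $j\ge k$, the formula $\varphi_{k-1}$ fails, so $\psi$ holds there iff it holds at both children. Therefore
\begin{equation}\label{eq:psi}
\sem\psi\cap A_k=A_k^+,\text{ and $\psi$ fails at $e$, on $O_k$, and above }O_k.
\end{equation}
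Let the atoms $a_k$, $o_k$, $s_k$ hold on $A_k$, $O_k$, $A_k\cup O_k$, respectively. For the three fragments we define $\varphi_k$ as
\[ \EX\psi,\qquad\psi\,\ER\,s_k,\qquad o_k\land\EF(a_k\land\psi). \]
By \eqref{eq:psi}, each of these fails at $e$ and above $O_k$, and holds at $u\in O_k$ iff some child of $u$ satisfies $\psi$. For the second formula, which simulates $\EX$ as in \cite{KMM}, note that a path from $u$ inside $\sem{s_k}$ cannot go beyond a child of $u$. This proves $(I_k)$.\qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:P}(2).}
We treat the dual problem $\MC(\AX,\EF)$. Use the same graph, let $t$ hold on $O_0^+\cup O_1\cup\dots\cup O_n$, and put $\varphi_k=\EF\,\AX\varphi_{k-1}$. We claim that, within $\{e\}\cup O_0\cup\dots\cup O_n$, the formula $\varphi_k$ holds exactly on $O_k^+\cup\bigcup_{j>k}O_j$.

This is clear for $k=0$. Assume it for $k-1$. Then $\AX\varphi_{k-1}$ fails at every state with an edge to $e$, and looking at the children of the remaining states gives
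\[ \sem{\AX\varphi_{k-1}}=A_k^+\cup\bigcup_{j>k}A_j. \]
This set cannot be reached from $e$ or from $O_j$ with $j<k$. It can be reached from $u\in O_k$ iff $u$ has a true child. Every gate of $O_j$ with $j>k$ has a child in it. The claim follows.\qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:P}(3).}
Following an idea of \cite{Bey11,KMM}, we test the two children of a conjunction one after the other. Start with the model of part (1). For each conjunction $v$ add a state $v'$, and replace the edges leaving $v$ by
\[ v\to l(v),\qquad v\to v',\qquad v'\to r(v). \]
For the fragment $\{\EX,\EG,\land\}$ only, also add a loop at $v'$. Let $A_j'=\{v'\mid v\in A_j\}$. These states count as above $O_k$ if $j>k$.

Assume $(I_{k-1})$ and put $\chi=\EX\varphi_{k-1}$. For $v\in A_k$, the formula $\varphi_{k-1}$ fails at $v'$. So $\chi$ holds at $v$ iff $l(v)$ is true, and at $v'$ iff $r(v)$ is true. Moreover, $\chi$ fails at $e$, on $O_k$, and above $O_k$.

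Let $q_k$ hold on $A_k'$ and let $a_k$ hold on $A_k\cup A_k'$. For the two fragments put
\[ \psi=q_k\,\ER\,\chi\qquad\text{and}\qquad\psi=\EG(a_k\land\chi), \]
respectively. In the first model every infinite path reaches $e$. So a witness for $\psi$ at $v\in A_k$ must end in $A_k'$, and the only such path is $v,v'$. In the second model the only infinite path from $v$ inside $\sem{a_k}$ is $v,v',v',\dots$. In both cases $\psi$ holds at $v$ iff $\chi$ holds at $v$ and $v'$. Since $\psi$ implies $\chi$, we obtain \eqref{eq:psi}. Then $\varphi_k=\EX\psi$ satisfies $(I_k)$.\qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:EGAF}.}
The states are the gates and new states $y,z_0,\dots,z_n$. Each new state has a loop. Each gate has edges to its children. In addition, every conjunction has an edge to $y$, and every gate of $O_k$ has an edge to $z_k$. Put
\[ N_k=\{y\}\cup\bigcup_{j>k}(O_j\cup\{z_j\}). \]
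Let $t$ hold on $O_0^+\cup N_0$, let $b_k$ hold on $A_k\cup O_k\cup N_k$, and define
\[ \varphi_k=\EG(b_k\land\AF\varphi_{k-1}). \]
We claim that $\sem{\varphi_k}=A_k^+\cup O_k^+\cup N_k$, where $A_0=\emptyset$.

This is clear for $k=0$. Assume it for $k-1$. The formula $\AF\varphi_{k-1}$ holds on $O_k\cup N_k\subseteq N_{k-1}$. On $O_{k-1}$ it agrees with $\varphi_{k-1}$, because $\varphi_{k-1}$ fails at $z_{k-1}$. At $v\in A_k$ it holds iff both children are true, because $\varphi_{k-1}$ fails at $v$ and holds at $y$. Hence
\[ \sem{b_k\land\AF\varphi_{k-1}}=A_k^+\cup O_k\cup N_k. \]
Every state of $A_k^+\cup N_k$ has a successor in $N_k$, and so satisfies $\varphi_k$. Since $z_k\notin N_k$, a gate of $O_k$ has a successor in the displayed set iff it has a child in $A_k^+$. This proves the claim.\qed

\subsection{The Lower Bound for $\EF$ with Exclusive-Or}\label{app:EF}

We give a short proof of the result of \cite{KMM} that $\MC(\EF,\oplus)$ is $\AC$-hard. Take a slice circuit of logarithmic depth and complement the values of all conjunctions. Now every gate other than an input is the NAND of its children. Rename the slices $V_0,\dots,V_m$, starting with the inputs, and add to each $V_i$ a false gate $f_i$ without children.

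The states of the model are the gates. A gate in $V_j$ has a loop, edges to its children, and edges to all $f_i$ with $i\le j-2$. Write $V_{>i}=\bigcup_{j>i}V_j$. Let the atom $a_i$ hold on $V_i\cup V_{>i}$, and let $\varphi_0$ be an atom that holds on $V_0^+\cup V_{>0}$. Put
\[ \psi_i=\varphi_i\oplus a_i,\qquad\varphi_{i+1}=\psi_i\oplus\EF\psi_i. \]
Suppose that $\sem{\varphi_i}=V_i^+\cup V_{>i}$. Then $\sem{\psi_i}$ is the set of false gates in $V_i$, and $\varphi_{i+1}$ holds at the states outside this set that can reach it. These are the gates of $V_{i+1}$ with a false child and, because of $f_i$, all of $V_{>i+1}$. So $\sem{\varphi_{i+1}}=V_{i+1}^+\cup V_{>i+1}$, and by induction $\sem{\varphi_m}=V_m^+$. The formula $\varphi_m$ has length $2^{O(m)}$, which is polynomial, and it can be written in logarithmic space.\qed

\subsection{Arbitrary Boolean Operators}\label{app:bases}

It remains to extend Theorem~\ref{thm:main} from the standard bases to any finite $B$. Replacing operators by definitions that use each argument at most once is a logspace reduction. The definitions below are standard \cite{Lew79,Schn10}.

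\paragraph{Upper bounds.}
In the rows $\emptyset$, $\neg$, $\land$, $\lor$, and $\oplus$, each function of $B$ has such a definition over the standard base and the constants. In the row $\land,\lor$, all functions of $B$ are monotone. For $T\subseteq\{\EX,\EF\}$ we use a stack as in Appendix~\ref{app:ER}. At $\EX$ or $\EF$ we guess the next state. At $f(\alpha_1,\dots,\alpha_k)$ we guess a set of arguments whose truth makes $f$ true, and push these. The case $T\subseteq\{\AX,\AG\}$ is dual. Membership in $\PT$ holds for every $B$.

\paragraph{Lower bounds.}
We define the standard base from $B$ and the constants.
\begin{itemize}
\item A function that is not monotone yields $\neg$ when all but one of its arguments are fixed suitably.
\item A monotone function that is neither constant nor a disjunction of variables has a minimal true set of at least two arguments. Keep two of them, set the others in that set to $1$, and set the rest to $0$. This yields $\land$. Dually we obtain $\lor$.
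\item An affine function that depends on at least two arguments yields $g(x,y)=x\oplus y\oplus c$ for a constant $c$, and $g(g(x,y),0)=x\oplus y$.
\item For a function that is not affine, take a minimal monomial of degree at least two in its polynomial over $\mathrm{GF}(2)$. Keep two of its variables, set its other variables to $1$, and set the rest to $0$. The result has the form $((x\oplus a)\land(y\oplus b))\oplus c$ with constants $a,b,c$. Together with $\neg$ it yields $\land$.
\end{itemize}
The first item covers the row $\neg$, the second the three rows $\land$, $\lor$, and $\land,\lor$, and the third the row $\oplus$. In the row $\land,\neg$, the set $B$ contains a function that is not monotone and a function that is not affine, so the first and last items apply.\qed

\end{document}
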